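\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Gaussian extremality and sharp coordinate small-ball estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

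\begin{abstract}
Mendelson and Paouris showed that if a random vector $X$ satisfies a small-ball assumption, and an operator $T:\R^n\to\R^m$ has balanced rows and a large stable rank, then most coordinates of $TX$ are likely to be large. They suggested that the standard Gaussian vector $G$ is the worst case for this phenomenon.

We prove that it is, for every operator, every order statistic and every probability level below $1/2$. For $j\le k\le m$, the lower tail of the $j$-th largest coordinate of $TX$ is dominated by that of the $k$-th largest coordinate of $TG$, after a dilation of order $k/(k-j+1)+\sqrt{\log(em/k)}$. This order is optimal for all $j$, $k$ and $m$.

We also find the optimal exponent in their stable-rank estimate, remove its dimension-dependent prefactor, and identify the threshold for exponential decay under the weak small-ball assumption.
\end{abstract}

\section{Introduction}
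A vector of measurements can withstand the corruption of some of its entries only if many of those entries are informative. For that reason, robust recovery calls for lower bounds on the number of large coordinates of a random vector, and a lower bound on its Euclidean norm is not enough. For independent measurements such bounds are binomial estimates. For structured measurements, such as random convolutions, the data has the form $TX$ and its coordinates may be strongly dependent.

Mendelson and Paouris \cite{MP} introduced \emph{coordinate small-ball estimates} to deal with this situation. Fix a linear operator $T:\R^n\to\R^m$ and an orthonormal basis $(u_i)_{i=1}^m$ of $\R^m$. We call $v_i=T^*u_i$ the \emph{rows} of $T$, and for $y\in\R^m$ we set
$$
N_\eps(y)=|\{i\le m:|\inr{y,u_i}|\le\eps\}|.
$$
The problem is to bound the probability that $N_\eps(TX)$ is large, knowing only that the marginals of $X$ do not put much mass on small balls.

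\subsection{The small-ball assumption}

\begin{Assumption}\label{ass}
A random vector $X$ in $\R^n$ satisfies the \emph{weak small-ball assumption} (wSBA) with constants $\theta$ and $\cL$ if, for every subspace $F$ of dimension $1\le d\le n$ and every $y\in\R^n$,
$$
\PROB\left(\|P_FX-y\|_2\le\theta\sqrt d\right)\le(\cL\theta)^d .
$$
It satisfies the \emph{small-ball assumption} (SBA) with constant $\cL$ if this holds for all $\theta>0$.
\end{Assumption}

Neither independence nor moments are required. The SBA holds with an absolute constant for vectors whose coordinates are independent and have densities bounded by $1$, as was shown by Rudelson and Vershynin \cite{RV}. By the solution of the slicing problem \cite{KL}, the same is true of all isotropic log-concave vectors.

For $2<q\le\infty$ put $p=q/(q-2)$, with $p=1$ when $q=\infty$. Let
$$
k_q=\left(\|T\|_{S_2}/\|T\|_{S_q}\right)^{2p}
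$$
be the $q$-stable rank of $T$, where $\|\cdot\|_{S_q}$ is the Schatten norm. To our knowledge, the best coordinate small-ball estimate under Assumption \ref{ass} is still the original one.

\begin{Theorem}[{\cite[Theorem 1.17]{MP}}]\label{thm:MP}
Let $X$ satisfy the wSBA with constants $\theta$ and $\cL$, and let the rows of $T$ be unit vectors. For $0<s<1$, the probability that $|\inr{TX,u_i}|<\theta$ for at least $sm$ indices is at most
$$
2\left(\frac2s\right)^p\frac{m}{k_q}\left(\frac{c_q\cL\theta}{s}\right)^{\frac12(s/2)^pk_q},
\qquad\text{where } c_q\lesssim\sqrt p.
$$
\end{Theorem}

The proof splits the rows into blocks using restricted invertibility. A union bound over the blocks produces the factor $m/k_q$, which the authors single out as possibly loose. For fixed $s$ and $\cL\theta$, it makes the bound void unless $k_q$ is at least of order $\log m$.

It is also proved in \cite{MP} that, under the SBA and up to scaling, the standard Gaussian vector $G$ maximizes the negative moments of $\|TX\|_2$. On that basis $G$ is put forward there as the likely worst case for the coordinate problem, but no comparison is established. This leaves the following open.

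\begin{Question}\label{qu}
\begin{description}
\item{$(a)$} Is the coordinate small-ball behaviour of $TX$ always at least as good as that of $TG$, and what is the best possible form of such a comparison?
\item{$(b)$} What is the optimal estimate in terms of the stable rank?
\end{description}
\end{Question}

Expected order statistics have been studied for independent variables \cite{GLSW}, for dependent ones \cite{LT} and for log-concave vectors \cite{LS}, whereas Question \ref{qu} concerns the entire lower tail. Mourtada \cite{Mou} recently characterized the Gaussian small-ball probabilities of symmetric convex sets and related them to intrinsic volumes. Here the vector is not Gaussian, and the event is a union of up to exponentially many convex sets.

\subsection{A comparison theorem}
For $y\in\R^m$ let $y_1^*\ge\dots\ge y_m^*$ be the non-increasing rearrangement of $(|\inr{y,u_i}|)_{i=1}^m$. For $1\le j\le k\le m$ set
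$$
\kappa=\kappa(j,k,m)=\frac{k}{k-j+1}+\sqrt{\log\frac{em}{k}}.
$$
Our main result answers part $(a)$.

\begin{Theorem}\label{thm:main}
There are absolute constants $C,c,\cL_0>0$ for which the following holds. Let $1\le j\le k\le m$.
\begin{description}
\item{$(1)$} Let $X$ satisfy the SBA with constant $\cL$. For every $T:\R^n\to\R^m$, $z\in\R^m$ and $\eps>0$,
\begin{equation}\label{eq:main}
\PROB\left((TX-z)_j^*\le\eps\right)\le\PROB\left((TG)_k^*\le C\kappa\cL\eps\right),
\end{equation}
provided that the right-hand side is smaller than $1/2$. Under the wSBA with constants $\theta$ and $\cL$, the same is true for $\eps\ge\theta\max_i\|v_i\|_2$.
\item{$(2)$} There are a symmetric random vector $X$ satisfying the SBA with constant $\cL_0$, an operator $T$ with values in $\R^m$, and $\eps>0$, such that
$$
\PROB\left((TX)_j^*\le\eps\right)=1\qquad\text{and}\qquad\PROB\left((TG)_k^*\le c\kappa\eps\right)\le\frac14 .
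$$
\end{description}
\end{Theorem}

Some proviso in $(1)$ is needed, since $X$ may be bounded. Of course, \eqref{eq:main} holds without it if the right-hand side is doubled.

To see what this says in the proportional regime of Theorem \ref{thm:MP}, let $0<t<s\le1$, $j=m+1-\lceil sm\rceil$ and $k=m+1-\lceil(s-t)m\rceil$. Then $k\ge k-j+1\ge tm$, so $\kappa\le2/t$. Under the same proviso,
$$
\PROB\left(N_\eps(TX-z)\ge sm\right)\le\PROB\left(N_{2C\cL\eps/t}(TG)\ge(s-t)m\right).
$$

\begin{framed}
Every coordinate small-ball estimate for $TG$ passes to $TX$, with no loss in the probability and with no assumption on $T$.
\end{framed}

The two sides of \eqref{eq:main} are linked by a deterministic parameter. It measures how much volume a contraction must lose in order to make most of the rows short.

\begin{Definition}
For a symmetric matrix $0\preceq S\preceq I$ on $\R^n$, let $a_1(S)\ge a_2(S)\ge\cdots$ be the numbers $\|Sv_i\|_2$ in non-increasing order, followed by zeros. For $r>0$ set
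$$
D_j(r)=\max\Big\{\det S:\ 0\preceq S\preceq I,\ \ \frac1j\sum_{i=j}^{2j-1}a_i(S)\le r\Big\}.
$$
\end{Definition}

\begin{Theorem}\label{thm:D}
There is an absolute constant $C_1$ such that for $X,T,z,\eps$ as in part $(1)$ of Theorem \ref{thm:main}, every $1\le j\le k\le m$ and every $r>0$,
$$
\PROB\left((TX-z)_j^*\le\eps\right)\le D_j(C_1\cL\eps)
\qquad\text{and}\qquad
D_j(r)\le2\,\PROB\left((TG)^*_k\le4\kappa r\right).
$$
\end{Theorem}

\subsection{Coordinate small ball and the stable rank}
Part $(b)$ of Question \ref{qu} has an explicit answer. For $0<s\le1$ and $i\ge0$ let
$$
\Delta_i=\min\Big\{\frac1m\sum_{l\in J}\dist(v_l,F):\ J\subset\{1,\dots,m\},\ |J|\ge sm,\ \dim F\le i\Big\},
$$
where $F$ ranges over linear subspaces of $\R^n$.

\begin{Theorem}\label{thm:srank}
Let $X$ satisfy the wSBA with constants $\theta$ and $\cL$. For every $T$, $z$, $0<s\le1$ and every positive $\eps\ge\theta\max_i\|v_i\|_2$,
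\begin{equation}\label{eq:product}
\PROB\left(N_\eps(TX-z)\ge sm\right)\le\prod_{i\ge0}\min\left\{1,\frac{4\cL\eps}{\Delta_i}\right\},
\end{equation}
where a factor with $\Delta_i=0$ equals $1$. If the rows are unit vectors, then for every $2<q\le\infty$,
\begin{equation}\label{eq:srank}
\PROB\left(N_\eps(TX-z)\ge sm\right)\le\min\left\{\left(\frac{8\cL\eps}{s}\right)^{(s/2)^pk_q},\ \left(\frac{11p\,\cL\eps}{s}\right)^{s^pk_q}\right\}.
\end{equation}
\end{Theorem}

Thus the prefactor in Theorem \ref{thm:MP} can be dropped altogether. Moreover, for every $q$ and every $s<1$, the exponent $s^pk_q$ cannot be multiplied by any constant larger than $1$; see Section \ref{sec:opt}.

\begin{Remark}
In \cite{MP}, Assumption \ref{ass} is written for $d\le n-1$, while the formulation through marginal densities given there includes $d=n$. We include $d=n$. The first bound in \eqref{eq:srank} only uses $d\le\lceil n/2\rceil$, so for $n\ge2$ it holds under either convention.
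\end{Remark}

Both Theorem \ref{thm:MP} and \eqref{eq:srank} are of use only when $\cL\theta$ is a small multiple of $s$. In fact, exponential decay holds as soon as $s>\cL\theta$, and it can fail for any $s<\cL\theta$.

\begin{Theorem}\label{thm:threshold}
Let $X$ satisfy the wSBA with constants $\theta$ and $\cL$, and let the rows of $T$ be unit vectors. If $\cL\theta<s\le1$, then for every $z$,
$$
\PROB\left(N_\theta(TX-z)\ge sm\right)\le\exp(-ck_q),
$$
where $c>0$ depends only on $\cL\theta$, $s$ and $q$.
\end{Theorem}

\subsubsection*{Random sub-sampled convolutions}
The main application in \cite{MP} (Theorem 1.7 there) is stable point separation for the circular convolution $a\circledast\xi$, when $a$ has at most $cn/\log n$ non-zero entries. That restriction can now be removed. Let $\hat a$ denote the unitary discrete Fourier transform of $a$.

\begin{Corollary}\label{cor:conv}
Let $\xi$ satisfy the wSBA with constants $\theta$ and $\cL$, and let $a\in\R^n$ be any unit vector. Let $J\subset\{1,\dots,n\}$ contain each index with probability $\delta$, independently of the other indices and of $\xi$. For $\eps\ge\theta$, with probability at least
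$$
1-(16\cL\eps)^{(2\|\hat a\|_q)^{-2p}}-e^{-\delta n/16},
$$
at least $\delta n/4$ indices $i\in J$ satisfy $|(a\circledast\xi)_i|>\eps$.
\end{Corollary}

We close the introduction by fixing notation. We write $[m]=\{1,\dots,m\}$, and $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. For $\sigma\subset[m]$, $\vol(\sigma)$ is the $|\sigma|$-dimensional volume of the parallelepiped spanned by $(v_i)_{i\in\sigma}$, with $\vol(\emptyset)=1$. For $\nu\in\R^m$ put $\nu^\sigma=\prod_{i\in\sigma}\nu_i$. In Sections \ref{sec:srank} and \ref{sec:comp}, $X$ satisfies the wSBA and $\eps\ge\theta\max_i\|v_i\|_2$; under the SBA this is arranged by taking $\theta$ small. The random set of small coordinates is
$$
A_X=\{i\in[m]:|\inr{TX-z,u_i}|\le\eps\}.
$$

\section{Proofs: stable-rank estimates}\label{sec:srank}
The starting point is that rows which span a large volume are unlikely to belong to $A_X$ simultaneously. Passing from the wSBA to a density bound by smoothing is a standard device; compare \cite{RV}.

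\begin{Lemma}\label{lem:slab}
For every $\sigma\subset[m]$, $\ \vol(\sigma)\,\PROB(\sigma\subset A_X)\le(4\cL\eps)^{|\sigma|}$.
\end{Lemma}

\begin{proof}
We may assume that $d=|\sigma|\ge1$ and $\vol(\sigma)>0$. Let $F$ be the span of $(v_i)_{i\in\sigma}$, and let $B\subset F$ be the centred Euclidean ball of radius $\sqrt d$. Define $V:F\to\R^\sigma$ by $Vy=(\inr{y,v_i})_{i\in\sigma}$, and put $z_\sigma=(\inr{z,u_i})_{i\in\sigma}$.

Let $Y$ be uniform in $\theta B$ and independent of $X$. By the wSBA, the density of $P_FX+Y$ is at most $\cL^d/|B|$. Also,
$$
\E\|VY\|_2^2=\frac{\theta^2d}{d+2}\sum_{i\in\sigma}\|v_i\|_2^2\le\eps^2d,
$$
so $\|VY\|_2\le2\eps\sqrt d$ with probability at least $3/4$. If this happens and $\sigma\subset A_X$, then $P_FX+Y$ belongs to the ellipsoid $\{y\in F:\|Vy-z_\sigma\|_2\le3\eps\sqrt d\}$, whose volume is $(3\eps)^d|B|/\vol(\sigma)$. Hence $\frac34\PROB(\sigma\subset A_X)\le(3\cL\eps)^d/\vol(\sigma)$.
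\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:srank}]
For $d\ge1$ let $Z_d$ be the sum, over all ordered $d$-tuples of indices in $A_X$, of the $d$-dimensional volume spanned by the corresponding rows. By Lemma \ref{lem:slab}, $\E Z_d\le(4\cL\eps m)^d$.

Each volume is the product of the distances of the successive rows from the span of their predecessors. Sum over the last index, then over the previous one, and so on. This shows that $Z_d\ge m^d\Delta_0\cdots\Delta_{d-1}$ whenever $|A_X|\ge sm$. Therefore, if $\Delta_{d-1}>0$,
\begin{equation}\label{eq:d}
\PROB(|A_X|\ge sm)\le\prod_{i=0}^{d-1}\frac{4\cL\eps}{\Delta_i}.
\end{equation}
Since $(\Delta_i)$ is non-increasing and $\Delta_n=0$, \eqref{eq:product} follows.

Now let the rows be unit vectors, so that $\|T\|_{S_2}^2=m$. If $\dim F\le i$, then $\|TP_F\|_{S_2}^2$ is at most the sum of the $i$ largest squared singular values of $T$. By H\"older's inequality,
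\begin{equation}\label{eq:holder}
\sum_{l=1}^m\|P_Fv_l\|_2^2\le i^{1/p}\|T\|_{S_q}^2=m\,(i/k_q)^{1/p}.
\end{equation}
Also, $\dist(v_l,F)\ge\dist(v_l,F)^2=1-\|P_Fv_l\|_2^2$. With $\mu=s^pk_q$, it follows that
$$
\Delta_i\ge s\big(1-(i/\mu)^{1/p}\big).
$$
In particular, $\Delta_i\ge s/2$ for $i<2^{-p}\mu$. The first bound in \eqref{eq:srank} is trivial if $8\cL\eps>s$, and otherwise it follows from \eqref{eq:d} with $d=\lceil2^{-p}\mu\rceil$.

For the second bound, concavity of $x^{1/p}$ gives $\Delta_i\ge(s/p)(1-i/\mu)$. Define
$$
f(x)=\min\left\{0,\log\frac{4p\cL\eps}{s(1-x/\mu)}\right\}\quad\text{for }0\le x<\mu,
$$
and $f(x)=0$ for $x\ge\mu$. This function is non-decreasing, so the logarithm of the product in \eqref{eq:product} is at most
\[
\sum_{i\ge0}f(i)\le\int_0^\mu f(x)\,dx\le\mu\log\frac{4ep\cL\eps}{s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
To avoid losing a constant factor per row, we count only tuples that are almost orthonormal. Set $\beta=\cL\theta$. Choose $0<\eta<1/4$ so small that $\gamma=\eta^3/2$ satisfies $\gamma<s$ and
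$$
\zeta=\frac{2^{4\eta}\beta^{1-\eta}}{s-\gamma}<1.
$$
Let $d=\lceil\gamma^{2p}k_q\rceil$. Call an ordered $d$-tuple of indices \emph{good} if the projection of each of its rows onto the span of the preceding ones has squared norm at most $\gamma$. By \eqref{eq:holder}, if $\dim F<d$ then at most $\gamma m$ rows satisfy $\|P_Fv_l\|_2^2>\gamma$. Hence, when $|A_X|\ge sm$, there are at least $((s-\gamma)m)^d$ good tuples in $A_X$.

Fix a good tuple, let $F$ be the span of its rows, and define $V:F\to\R^d$ as in Lemma \ref{lem:slab}. Gram--Schmidt orthonormalization moves each row by at most $\sqrt{2\gamma}$. Thus there is an isometry $Q:F\to\R^d$ with $\|V-Q\|_{S_2}^2\le\eta^3d$. At most $\eta d$ singular values of $V-Q$ exceed $\eta$, so $V$ has $d'\ge(1-\eta)d$ singular values that are at least $1-\eta$. Apply the wSBA to the span of the corresponding right singular vectors. It shows that $VP_FX$ falls in any given ball of radius $(1-\eta)\theta\sqrt{d'}$ with probability at most $\beta^{d'}$.

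The tuple lies in $A_X$ precisely when $VP_FX$ belongs to a fixed cube of side $2\theta$. Halve that cube in $b=\lceil4\eta d\rceil\le d$ of its directions. Each of the resulting $2^b$ boxes lies in a ball of radius
$$
\theta\sqrt{d-3b/4}\le\theta\sqrt{(1-\eta)^3d}\le(1-\eta)\theta\sqrt{d'}.
$$
So the tuple lies in $A_X$ with probability at most $2^b\beta^{d'}\le2(2^{4\eta}\beta^{1-\eta})^d$.

Markov's inequality for the number of good tuples in $A_X$ yields $\PROB(|A_X|\ge sm)\le2\zeta^d$. Since $\E|A_X|\le\beta m$, this probability is also at most $\beta/s<1$. Choose $0<t<1$ with $2^t(\beta/s)^{1-t}\le1$. The corresponding geometric mean of the two bounds is at most $\zeta^{td}$, as required. \qed

\section{Proofs: comparison with the Gaussian vector}\label{sec:comp}
In the proof of Theorem \ref{thm:srank}, all sets of $d$ rows received the same weight. That is wasteful when $A_X$ misses only $j\ll m$ indices, because a few rows may carry most of the volume. We need weights that favour such rows. They must be fixed in advance, and remain effective whichever $j$ rows are missing.

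\subsection{Sampling that survives deletions}
For $A\subset[m]$ let
$$
\mathcal W_j(A)=\Big\{\nu\in[0,1/j]^m:\ \sum_i\nu_i\le1,\ \ \nu_i=0\text{ for }i\notin A\Big\}.
$$
The following is the key step.

\begin{Proposition}\label{prop:sampling}
There is an absolute constant $C_0$ with the following property. For all vectors $v_1,\dots,v_m$ and integers $j\ge1$, $d\ge0$, there are weights $\pi_d(\sigma)\ge0$ on the $d$-subsets of $[m]$, of total mass at most $1$, such that
$$
d!\sum_{|\tau|=d}\nu^\tau\vol(\tau)\le C_0^d\sum_{\sigma\subset A,\,|\sigma|=d}\pi_d(\sigma)\vol(\sigma)
$$
for every $A$ with $|[m]\setminus A|\le j$ and every $\nu\in\mathcal W_j(A)$.
\end{Proposition}

It suffices to prove this for linearly independent vectors. Indeed, one may replace $v_i$ by $(v_i,\eta e_i)\in\R^{n+m}$ and take a subsequential limit of the weights as $\eta\to0$. We assume linear independence for the rest of this subsection.

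Choosing at random from a pool of good candidates is a familiar defence against deletions in submodular maximization; see, e.g., \cite{KZK}. We combine it with an inequality that exchanges many rows at once. (For approximate exchange of single elements, see \cite{ALOVV}.) The inequality relies on the following known fact, which holds because determinantal measures conditioned on their cardinality are strongly Rayleigh.

\begin{Theorem}[\cite{BBL}; see also \cite{AOR}]\label{thm:BBL}
Let $(w_i)_{i\in J}$ be finitely many linearly independent vectors and let $1\le d\le|J|$. Let $\omega$ be a random $d$-subset of $J$, chosen with probability proportional to the Gram determinant of $(w_i)_{i\in\omega}$. Then for distinct $a,b\in J$,
$$
\PROB(a,b\in\omega)\le\PROB(a\in\omega)\,\PROB(b\in\omega).
$$
\end{Theorem}

Suppose that one index $b$ is added to $J$. The old law of $\omega$ is the new law conditioned on $b\notin\omega$. By Theorem \ref{thm:BBL}, the inclusion probability of each old index can only decrease. Since the inclusion probabilities always sum to $d$, the total decrease is at most $1$.

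\begin{Lemma}\label{lem:exchange}
Let $\sigma,\tau$ be $d$-subsets of $[m]$, $d\ge1$, and let $\tau_1\subset\tau\setminus\sigma$ satisfy $|\tau\setminus\tau_1|\le d/8$. Assume that $\sigma$ has maximal volume among the $d$-subsets of $\sigma\cup\tau_1$. Then for every $\sigma'\subset\sigma$ with $|\sigma'|\ge d/2$,
$$
\vol(\tau)\le3\cdot2^{8d}\sum_{\substack{\omega\subset\sigma'\cup\tau,\ |\omega|=d\\|\omega\cap\sigma'|\ge d/8}}\vol(\omega).
$$
\end{Lemma}

\begin{proof}
Put $w_i=2^8v_i$ for $i\in\sigma$ and $w_i=v_i$ otherwise. In the law from Theorem \ref{thm:BBL}, a set $\omega$ then has weight $2^{16|\omega\cap\sigma|}\vol(\omega)^2$.

First take $J=\sigma\cup\tau_1$. It has at most $4^d$ subsets, and the normalizing constant is at least $2^{16d}\vol(\sigma)^2$. By the maximality of $\sigma$,
$$
\E\,2^{16|\omega\setminus\sigma|}\le\sum_\omega\frac{\vol(\omega)^2}{\vol(\sigma)^2}\le4^d.
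$$
Jensen's inequality gives $\E|\sigma\setminus\omega|=\E|\omega\setminus\sigma|\le d/8$, and thus $\E|\omega\cap\sigma'|\ge3d/8$.

Next, enlarge $J$ to $\sigma\cup\tau$. At most $d/8$ indices are added, so now $\E|\omega\cap\sigma'|\ge d/4$. Finally, shrink $J$ to $\sigma'\cup\tau$, which cannot decrease this expectation. Under the resulting law, $\PROB(|\omega\cap\sigma'|\ge d/8)\ge1/8$, and the normalizing constant is at least $\vol(\tau)^2$. Hence, summing over the sets $\omega$ in the statement,
\[
\frac18\vol(\tau)^2\le2^{16d}\sum_\omega\vol(\omega)^2\le2^{16d}\Big(\sum_\omega\vol(\omega)\Big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sampling}]
We use induction on $d$, for all linearly independent families at once, with $C_0=2^{112}$. The cases $d=0$ and $d>m$ are trivial, so let $1\le d\le m$ and $h=\lceil d/8\rceil$. Given $A$ and $\nu$, and $\rho\subset A$ with $|\rho|\le d$, set
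$$
\Psi(\rho)=(d-|\rho|)!\sum_{\tau'\subset A\setminus\rho,\ |\tau'|=d-|\rho|}\nu^{\tau'}\vol(\rho\cup\tau').
$$
The quantity to be bounded is $\Psi(\emptyset)$. We will construct weights $\alpha(\rho)\ge0$ on sets with $h\le|\rho|\le d$. They have total mass at most $1$, do not depend on $A$ or $\nu$, and satisfy
\begin{equation}\label{eq:step}
\Psi(\emptyset)\le2^{14d}\sum_{\rho\subset A}\alpha(\rho)\Psi(\rho).
\end{equation}

\smallskip\noindent\emph{Why \eqref{eq:step} suffices.}
For each $\rho$, project the vectors $(v_i)_{i\notin\rho}$ onto the orthogonal complement of $(v_i)_{i\in\rho}$. The projections are linearly independent, and those indexed by $\tau'$ span the volume $\vol(\rho\cup\tau')/\vol(\rho)$. Let $\pi^\rho$ be the weights on $(d-|\rho|)$-sets that the induction hypothesis provides for this family. For $\rho\subset A$, apply that hypothesis to $A\setminus\rho$ and to the restriction of $\nu$. Since $d-|\rho|\le7d/8$,
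$$
\Psi(\rho)\le C_0^{7d/8}\sum_{\tau'\subset A\setminus\rho}\pi^\rho(\tau')\vol(\rho\cup\tau').
$$
As $2^{14d}C_0^{7d/8}=C_0^d$, the weights $\pi_d(\sigma)=\sum_{\rho\subset\sigma}\alpha(\rho)\pi^\rho(\sigma\setminus\rho)$ have the required properties.

\smallskip\noindent\emph{Construction of $\alpha$.}
Let $N=\lceil4j/d\rceil$. If $m\ge Nd$, choose $\sigma_1,\dots,\sigma_N$ successively, with $\sigma_t$ a $d$-subset of $[m]\setminus(\sigma_1\cup\dots\cup\sigma_{t-1})$ of maximal volume, and let $U$ be their union. If $m<Nd$, let $U=[m]$. In both cases $|U|\le5\max\{j,d\}$.

For $\rho\subset U$ with $|\rho|=h$ put
$$
\alpha_1(\rho)=2^{-5d}\min\{1,h!/j^h\}.
$$
The total mass of $\alpha_1$ is at most $1$: if $j\ge d$ then $\binom{|U|}hh!/j^h\le5^h$, and if $j<d$ then $\binom{|U|}h\le2^{5d}$. When $m\ge Nd$, also put $\alpha_2(\rho)=2^{-d}/N$ for each $\rho$ that is contained in some $\sigma_t$ and has $|\rho|\ge h$. All other values of $\alpha_1$ and $\alpha_2$ are $0$, and $\alpha=(\alpha_1+\alpha_2)/2$.

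Now fix $A$ and $\nu$. Write $\Psi(\emptyset)=\Psi_1+\Psi_2$, where $\Psi_1$ collects the terms $d!\,\nu^\tau\vol(\tau)$ with $|\tau\cap U|\ge h$.

\smallskip\noindent\emph{Sets with many indices in $U$.}
Each $\tau$ that contributes to $\Psi_1$ contains an $h$-subset $\rho$ of $U\cap A$. For such a set, $h!\,\nu^\rho\le(\sum_i\nu_i)^h\le1$ and $\nu^\rho\le j^{-h}$. Therefore,
$$
\Psi_1\le\binom dh\sum_{\rho\subset U\cap A,\ |\rho|=h}h!\,\nu^\rho\,\Psi(\rho)\le2^{6d}\sum_{\rho\subset A}\alpha_1(\rho)\Psi(\rho).
$$

\smallskip\noindent\emph{Sets with few indices in $U$.}
If $m<Nd$ then $\Psi_2=0$, so assume that $m\ge Nd$. The sets $\sigma_t$ are disjoint and $A$ misses at most $j\le Nd/4$ indices. Hence at least $N/2$ values of $t$ satisfy $|\sigma_t\cap A|\ge d/2$. Fix one of them.

Each $\tau$ that contributes to $\Psi_2$ has $|\tau\cap U|<d/8$. Thus Lemma \ref{lem:exchange} applies with $\sigma=\sigma_t$, $\sigma'=\sigma_t\cap A$ and $\tau_1=\tau\setminus U$. Split each $\omega$ in that lemma into $\rho=\omega\cap\sigma'$, which has at least $h$ elements, and $\tau'=\omega\setminus\sigma'\subset\tau$. For fixed $\rho$ and $\tau'$,
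$$
\sum_{\tau\supset\tau',\ |\tau|=d}d!\,\nu^\tau\le\frac{d!}{|\rho|!}\,\nu^{\tau'}\le2^d(d-|\rho|)!\,\nu^{\tau'}.
$$
Changing the order of summation gives
$$
\Psi_2\le3\cdot2^{9d}\sum_{\rho\subset\sigma_t\cap A,\ |\rho|\ge h}\Psi(\rho).
$$
Averaging over the values of $t$ selected above, $\Psi_2\le6\cdot2^{10d}\sum_{\rho\subset A}\alpha_2(\rho)\Psi(\rho)$.

The two estimates yield \eqref{eq:step}, because $12\cdot2^{10d}\le2^{14d}$.
\end{proof}

\subsection{From volumes to contractions}
The next lemma connects the left-hand side in Proposition \ref{prop:sampling} with $D_j(r)$. It uses a regularized form of Lewis' change of density \cite{Lew}. Passing from an extremal ellipsoid to sampled volumes through the Cauchy--Binet formula is in the spirit of Nikolov \cite{Nik}.

\begin{Lemma}\label{lem:dual}
If $|[m]\setminus A|\le j-1$ and $r>0$, then
$$
\sup_{\nu\in\mathcal W_j(A)}\ \sum_{\tau\subset[m]}|\tau|!\left(\frac er\right)^{|\tau|}\nu^\tau\vol(\tau)\ge\frac1{D_j(r)}.
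$$
\end{Lemma}

\begin{proof}
Small multiples of $I$ show that $D_j(r)>0$. If $D_j(r)=1$, the term $\tau=\emptyset$ suffices. Otherwise fix $D_j(r)<D<1$ and consider the compact convex set
$$
\mathcal S=\{S:\ 0\preceq S\preceq I,\ \det S\ge D\}.
$$
Since $A$ misses at most $j-1$ indices, every $S\in\mathcal S$ satisfies
$$
\max_{\nu\in\mathcal W_j(A)}\sum_i\nu_i\|Sv_i\|_2\ge\frac1j\sum_{i=j}^{2j-1}a_i(S)>r.
$$
The sum on the left is continuous, convex in $S$ and linear in $\nu$. By the minimax theorem, there is a single $\nu\in\mathcal W_j(A)$ such that
\begin{equation}\label{eq:minimax}
\sum_i\nu_i\|Sv_i\|_2>r\qquad\text{for all }S\in\mathcal S.
\end{equation}
From here on we ignore the indices with $\nu_iv_i=0$.

Maximize $\log\det H-\tr H$ over positive definite $H$, subject to $\sum_i\nu_i\inr{Hv_i,v_i}^{1/2}\le r$. The maximum is attained, because the objective tends to $-\infty$ when an eigenvalue tends to $0$ or to $\infty$. The only critical point of the objective is $I$, which is infeasible by \eqref{eq:minimax}. So the constraint is active at a maximizer $H$. Put $S=H^{1/2}$ and $b_i=\|Sv_i\|_2$. The constraint is smooth with a non-zero gradient, so there is a Lagrange multiplier $\lambda>0$ for which
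$$
H^{-1}=I+M,\qquad M=\lambda\sum_i\frac{\nu_i}{b_i}\,v_i\otimes v_i,\qquad\sum_i\nu_ib_i=r.
$$
In particular $S\preceq I$, and \eqref{eq:minimax} forces $\det S<D$.

By the Cauchy--Binet formula, $\det(I+xM)=\sum_\tau(x\lambda)^{|\tau|}\nu^\tau\vol(\tau)^2/b^\tau$. Hence
$$
Q(\tau)=(\det S)^2\,\lambda^{|\tau|}\nu^\tau\vol(\tau)^2/b^\tau
$$
is a probability distribution on sets. Differentiating at $x=1$ gives $\E_Q|\tau|=\tr(HM)=\lambda r$.

All the eigenvalues of $S^{-1}$ are at least $1$, so $S^{-1}$ expands volumes of any dimension by a factor of at most $1/\det S$. Together with Hadamard's inequality for $(Sv_i)_{i\in\tau}$, this shows that $\vol(\tau)\le b^\tau/\det S$. Thus $Q(\tau)\le\det S\cdot\lambda^{|\tau|}\nu^\tau\vol(\tau)$. Using $d!\,e^d\ge d^d$,
$$
\sum_\tau|\tau|!\left(\frac er\right)^{|\tau|}\nu^\tau\vol(\tau)\ge\frac1{\det S}\,\E_Q\left(\frac{|\tau|}{\lambda r}\right)^{|\tau|}\ge\frac1{\det S}>\frac1D .
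$$
The middle step is Jensen's inequality for the convex function $x\mapsto(x/(\lambda r))^x$, with $0^0=1$. It remains to let $D$ decrease to $D_j(r)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:D} and of part (1) of Theorem \ref{thm:main}}
We first record that
\begin{equation}\label{eq:double}
D_j(2r)\ge\min\{1,2D_j(r)\}.
\end{equation}
Indeed, let $S$ attain $D_j(r)$, and obtain $S'$ by replacing each eigenvalue $x$ of $S$ with $\min\{2x,1\}$. Then $\|S'v\|_2\le2\|Sv\|_2$ for all $v$, and either $S'=I$ or $\det S'\ge2\det S$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
With the weights of Proposition \ref{prop:sampling}, set
$$
Z=\sum_{d=0}^m(8\cL\eps)^{-d}\sum_{\sigma\subset A_X,\ |\sigma|=d}\pi_d(\sigma)\vol(\sigma).
$$
By Lemma \ref{lem:slab}, $\E Z\le2$. Let $r_0=8eC_0\cL\eps$. If $(TX-z)_j^*\le\eps$, then $A_X$ misses at most $j-1$ indices. In that case Proposition \ref{prop:sampling} and Lemma \ref{lem:dual} give
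$$
Z\ge\sup_{\nu\in\mathcal W_j(A_X)}\sum_\tau|\tau|!\left(\frac e{r_0}\right)^{|\tau|}\nu^\tau\vol(\tau)\ge\frac1{D_j(r_0)}.
$$
By Markov's inequality and \eqref{eq:double}, the probability of this event is at most $\min\{1,2D_j(r_0)\}\le D_j(2r_0)$. This proves the first inequality, with $C_1=16eC_0$.

For the second, let $S$ attain $D_j(r)$, and order the rows so that $\|Sv_i\|_2=a_i(S)$. The variable $g_i=\inr{SG,v_i}$ is a centred Gaussian with standard deviation $a_i(S)$, and $a_i(S)\le r$ for $i\ge2j$. Put $b=k/(k-j+1)\ge1$, so that $\kappa\ge b$ and $\kappa^2\ge b+\log(m/k)$. We use Markov's inequality for $j\le i<2j$ and the Gaussian tail bound for $i\ge2j$:
$$
\E\,|\{i\ge j:|g_i|>4\kappa r\}|\le\frac j{4\kappa}+me^{-8\kappa^2}\le\frac k{4b}+ke^{-8b}\le\frac{k-j+1}2 .
$$
With probability at least $1/2$, this set has at most $k-j$ elements. Then at most $k-1$ of all the $|g_i|$ exceed $4\kappa r$, that is, $(TSG)_k^*\le4\kappa r$.

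Finally, since $0\prec S\preceq I$, the density of $G$ is pointwise at least $\det S$ times the density of $SG$. Hence $\PROB((TG)^*_k\le4\kappa r)\ge\frac12\det S$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm:main}]
Take $C=8C_1$ and $r=C_1\cL\eps$, and let $P<1/2$ be the right-hand side of \eqref{eq:main}. By the second inequality of Theorem \ref{thm:D}, $D_j(2r)\le2P<1$. Now \eqref{eq:double} gives $D_j(r)\le P$, and the first inequality of Theorem \ref{thm:D} completes the proof.
\end{proof}

\section{Proofs: optimality and the application}\label{sec:opt}

\subsection{Proof of part (2) of Theorem \ref{thm:main}}
We give one example for each term of $\kappa$. In both, $X$ has independent symmetric coordinates with densities bounded by $1$, so by \cite{RV} it satisfies the SBA with an absolute constant. Below, $g$ is a standard Gaussian variable.

\smallskip\noindent\emph{The term $k/(k-j+1)$.}
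Let $N=\lfloor k/(k-j+1)\rfloor$, $\eps=1/N$ and $M\ge N$. Let $t_1,\dots,t_N$ be the midpoints of $N$ equal intervals that partition $[-\frac12,\frac12]$. Take $n=2$, with $X_1$ uniform in $[-\frac12,\frac12]$ and $X_2$ uniform in $\{x:M\le|x|\le M+1\}$. Let $T$ have $m-k$ zero rows and $k$ rows of the form $(1,-t_l/M)$, with each $l$ used at least $k-j+1$ times.

The set of midpoints is symmetric, so there is always an $l$ for which
$$
|X_1-t_lX_2/M|\le\frac1{2N}+\frac1{2M}\le\eps .
$$
Hence at most $j-1$ coordinates of $TX$ exceed $\eps$ in absolute value, and $(TX)^*_j\le\eps$. On the other hand, $(TG)_k^*$ converges in law to $|g|$ as $M\to\infty$, and $\PROB(|g|\le1/4)<1/4$. Thus $\PROB((TG)^*_k\le N\eps/4)\le1/4$ for large $M$.

\smallskip\noindent\emph{The term $\sqrt{\log(em/k)}$.}
If $k>m/16$, this term is at most a constant multiple of the first, so let $k\le m/16$. Take $T=I$, let $X$ be uniform in $[-\frac12,\frac12]^m$, and set $\eps=1/2$. Clearly $X_j^*\le\eps$. Define $t$ by $\PROB(|g|>t)=8k/m$, so that $t\gtrsim\sqrt{\log(em/k)}$. The number of coordinates of $G$ that exceed $t$ in absolute value is binomial with mean $8k$. By Chebyshev's inequality, $\PROB(G_k^*\le t)\le8k/(7k)^2\le1/4$. \qed

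\subsection{Optimality of Theorems \ref{thm:srank} and \ref{thm:threshold}}
Fix $0<s<1$ and an integer $d\ge1$, and let $m$ be large. Use each of $e_1,\dots,e_d$ as a row $\lceil sm/d\rceil$ times, and let the remaining rows be further, distinct, standard basis vectors. As $m\to\infty$,
$$
\|T\|_{S_q}^2=(1+o(1))\,d^{-1/p}sm,\qquad\text{and so}\qquad s^pk_q\to d.
$$
At the same time, $\PROB(N_\eps(TG)\ge sm)\ge\PROB(|g|\le\eps)^d\ge(\eps/3)^d$ for $\eps\le1$. Fixing a large $m$ and letting $\eps\to0$ rules out the exponent $(1+\eta)s^pk_q$ for every $\eta>0$, whatever the other constants in the bound.

Next, let $s<\beta'<\beta<1$. Let $X$ have independent coordinates, each equal to $0$ with probability $\beta'$ and standard Gaussian otherwise. For a $d$-dimensional subspace $F$, the Cauchy--Binet formula provides a $d$-set $\sigma$ for which $(P_Fe_i)_{i\in\sigma}$ span a volume of at least $2^{-n/2}$. As $P_F$ is a contraction, its least singular value on $\R^\sigma$ is also at least $2^{-n/2}$. Given the other coordinates, the event $\|P_FX-y\|_2\le\theta\sqrt d$ therefore confines each $X_i$, $i\in\sigma$, to a fixed interval of length $2^{1+n/2}\theta\sqrt n$.

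It follows that for small enough $\theta$, $X$ satisfies the wSBA with $\cL\theta=\beta$. Yet for $T=I$ one has $k_q=n$ and $\PROB(N_\theta(X)\ge sn)\to1$ as $n\to\infty$. So Theorem \ref{thm:threshold} fails for $s<\cL\theta$.

\subsection{Proof of Corollary \ref{cor:conv}}
The rows of the operator $\xi\mapsto a\circledast\xi$ are permutations of $a$, and its singular values are $\sqrt n|\hat a_i|$. Hence the rows are unit vectors and $k_q=\|\hat a\|_q^{-2p}$. By \eqref{eq:srank} with $s=1/2$, outside an event of probability at most $(16\cL\eps)^{4^{-p}k_q}$, at least $n/2$ coordinates of $a\circledast\xi$ exceed $\eps$ in absolute value. Conditionally on such a $\xi$, Chernoff's inequality shows that $J$ contains fewer than $\delta n/4$ of them with probability at most $e^{-\delta n/16}$. \qed

\section{Concluding remarks}
Under the wSBA, the condition $\eps\ge\theta\max_i\|v_i\|_2$ reflects the lack of information below the scale $\theta$. It does not exclude any operator. Shortening each longer row to length $\eps/\theta$, and rescaling the matching coordinate of $z$, can only enlarge $A_X$. Theorems \ref{thm:main}, \ref{thm:D} and \ref{thm:srank} then apply to the modified operator.

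Finally, the optimality of $\kappa$ is a worst-case statement over $T$. When $k-j$ is proportional to $m$, $\kappa$ is a constant, and since $G$ itself satisfies the SBA, the comparison is tight for each individual operator, up to that constant and the change of index. For other $j$ and $k$, we do not determine the best dilation for a given $T$.

\end{document}
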